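\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\X}{\mathsf{x}}
\newcommand{\Ta}{\mathfrak{a}}
\newcommand{\Tb}{\mathfrak{b}}
\newcommand{\Tc}{\mathfrak{c}}
\newcommand{\Tp}{\mathfrak{p}}
\newcommand{\Tq}{\mathfrak{q}}
\newcommand{\Tr}{\mathfrak{r}}
\newcommand{\Ts}{\mathfrak{s}}
\newcommand{\Tt}{\mathfrak{t}}
\newcommand{\Tu}{\mathfrak{u}}
\newcommand{\Step}{\Rightarrow}
\newcommand{\Leq}{\preccurlyeq}
\newcommand{\Poset}{\mathcal{P}}
\newcommand{\Co}[1]{\langle #1 \rangle}

\title{A short proof of the lattice property of the Mockingbird}
\author{Claude}
\date{Autonomous unpublished manuscript}

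\begin{document}
\maketitle

\begin{abstract}
    The Mockingbird is the combinator $\M$ with rule $\M \X_1 \to \X_1 \X_1$. Giraudo
    proved that rewriting partially orders the terms on $\M$, and that each connected
    component of the rewrite graph, loops aside, is the Hasse diagram of a finite lattice.
    His proof passes through an auxiliary family of lattices of bicolored forests. We give
    a direct proof, about one page long. A term is recorded by two of its subterms and one
    bit, and in these coordinates the rewrite order is the componentwise order. The known
    recurrences for the numbers of elements, edges, and intervals of the Mockingbird
    lattices follow in a few lines.
\end{abstract}

\noindent\textbf{Keywords:} Combinatory logic; Rewrite systems; Partial orders; Lattices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
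\section*{Introduction}
In combinatory logic~\cite{Sch24,HS08}, programs are binary trees, called terms, and a
computation is a sequence of local replacements. Each basic combinator comes with one
replacement rule. The simplest rule that copies its argument is $\M \X_1 \to \X_1 \X_1$, and
Smullyan~\cite{Smu85} called its combinator $\M$ the Mockingbird.

Giraudo~\cite{Gir22a,Gir22b} proposed to examine such systems through order theory. Write
$\Tt \Leq \Tt'$ when a term $\Tt$, built from $\M$ and variables, rewrites to $\Tt'$ in zero
or more steps. He established that
\begin{enumerate*}[label={\bf (\alph*)}]
    \item the relation $\Leq$ is a partial order;
    \item the terms above any given term form a finite
    lattice~\cite[Theorem~2.5]{Gir22a};
    \item each connected component of the rewrite graph, once its loops are deleted, is the
    Hasse diagram of a finite lattice.
\end{enumerate*}
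His argument, outlined in~\cite{Gir22a} and carried out in~\cite{Gir22b}, is the only
earlier one we know of. It has three stages. First, the order is shown to be antisymmetric,
with finite components that each have one minimal element; this uses a result on a class of
combinators called hierarchical. Second, another rewrite relation is introduced on
duplicative forests, which are planar forests with black and white nodes, and two
recursively defined partial operations are shown to be its meet and its join. Third, terms
are translated into forests, and the poset above a term is shown to be isomorphic to the
poset above its translation.

The purpose of this note is to prove {\bf (a)}, {\bf (b)}, and {\bf (c)} without these
stages. We regard $\M \Tr$ as the term $\Tr \Tr$ together with a bit saying that the copy
has not been made yet. This places each component inside a product $A \times B \times
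\{0, 1\}$, where $A$ and $B$ are the components of two smaller terms, as a subset that is
visibly closed under joins and has a least element. Antisymmetry, finiteness, the existence
of a least element, and the lattice property thus come out of a single induction. There is
no second rewrite system, no translation, and no formula for the meet to verify. Neither
confluence nor any result of~\cite{Gir22a,Gir22b} is used.

The two theorems and the recurrences below are Giraudo's, and our contribution is their
proof. Our bit plays the role of the color of a node in his forests, and our join, once
unfolded recursively, is the counterpart on terms of his join of forests. Proving a lattice
property on trees by finding coordinates in which the order is componentwise is a classical
method, used by Huang and Tamari~\cite{HT72} for the Tamari lattice.

Section~\ref{sec:terms} fixes the definitions. Section~\ref{sec:lattices} introduces the
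coordinates and contains the whole proof. In Section~\ref{sec:enumeration}, the same
coordinates are used for counting. We close with a question about other combinators.

\medskip
\noindent{\it General notations and conventions.}
Products of posets are ordered componentwise, and $\{0, 1\}$ is the chain with $0 < 1$. The
least element of a finite lattice $A$ is written $\hat{0}_A$. We use one standard fact: a
finite poset with a least element, in which any two elements have a join, is a lattice (this
is the dual of~\cite[Proposition~3.3.1]{Sta12}). Indeed, the common lower bounds of two
elements form a finite nonempty set, and the join of this set is their meet.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Terms and their rewrite graph} \label{sec:terms}
A \emph{leaf} is the constant $\M$ or one of the variables $\X_1, \X_2, \dots$. A
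\emph{term} is a leaf or an \emph{application} $\Tr \Ts$ of a term $\Tr$ to a term $\Ts$.
Applications associate to the left. The \emph{degree} of a term is the number of
applications in it.

Let $\Step$ be the smallest binary relation on terms such that $\M \Tr \Step \Tr \Tr$ for
all $\Tr$, and such that $\Tr \Step \Tr'$ implies $\Tr \Ts \Step \Tr' \Ts$ and $\Ts \Tr
\Step \Ts \Tr'$ for all $\Ts$. The \emph{rewrite graph} has the terms as vertices and the
pairs $\Tt \Step \Tt'$ as \emph{arcs}. It has loops, for instance $\M \M \Step \M \M$. We
write $\Tt \Leq \Tt'$ if there is a directed path, possibly of length zero, from $\Tt$ to
$\Tt'$, and we set $\Poset(\Tt) := \{\Tt' : \Tt \Leq \Tt'\}$. The \emph{class} $[\Tt]$ of
$\Tt$ is the vertex set of its connected component, the directions of the arcs being
ignored.

Two facts are immediate from the definition. Both ends of an arc are applications, so each
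leaf is alone in its class. Moreover, by rewriting one side and then the other,
\begin{equation} \label{equ:monotone}
    \Tr \Leq \Tr' \text{ and } \Ts \Leq \Ts'
    \quad \text{imply} \quad
    \Tr \Ts \Leq \Tr' \Ts'.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lattices of the Mockingbird system} \label{sec:lattices}
Call a term \emph{trivial} if it is a leaf or $\M \M$. For all terms $\Tr$ and $\Ts$ with
$\Tr \ne \M$, set
\begin{equation} \label{equ:coordinates}
    \Co{\Tr, \Ts, 1} := \Tr \Ts
    \qquad \text{and} \qquad
    \Co{\Tr, \Tr, 0} := \M \Tr.
\end{equation}
Every nontrivial term has exactly one expression $\Co{\Tr, \Ts, i}$ of one of these two
forms. We call $(\Tr, \Ts, i)$ its \emph{coordinates}. The first two coordinates are proper
subterms of the term.

The only arc starting at a trivial term is the loop at $\M \M$. By the definition of
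$\Step$, the other arcs are exactly
\begin{subequations} \label{equ:arcs}
\begin{align}
    \Co{\Tr, \Ts, 1} & \Step \Co{\Tr', \Ts, 1}
        && \text{where } \Tr \Step \Tr', \label{equ:arc_left} \\
    \Co{\Tr, \Ts, 1} & \Step \Co{\Tr, \Ts', 1}
        && \text{where } \Ts \Step \Ts', \label{equ:arc_right} \\
    \Co{\Tr, \Tr, 0} & \Step \Co{\Tr', \Tr', 0}
        && \text{where } \Tr \Step \Tr', \label{equ:arc_both} \\
    \Co{\Tr, \Tr, 0} & \Step \Co{\Tr, \Tr, 1}. \label{equ:arc_root}
\end{align}
\end{subequations}
The right-hand sides are defined because $\Tr'$, as the end of an arc, differs from $\M$.
These arcs all join nontrivial terms, so each trivial term is alone in its class.

\begin{Proposition} \label{prop:order}
    Two nontrivial terms satisfy $\Co{\Tr, \Ts, i} \Leq \Co{\Tr', \Ts', i'}$ if and only if
    $\Tr \Leq \Tr'$, $\Ts \Leq \Ts'$, and $i \leqslant i'$.
\end{Proposition}
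\begin{proof}
    The three inequalities hold along each arc of~\eqref{equ:arcs}, hence along each
    directed path. Conversely, suppose that they hold. If $i = i'$,
    apply~\eqref{equ:monotone}. Otherwise $i = 0$, $i' = 1$, and $\Tr = \Ts$, so that
    $\M \Tr \Step \Tr \Ts \Leq \Tr' \Ts'$ by~\eqref{equ:monotone}.
\end{proof}

\begin{Theorem} \label{thm:lattice}
    The relation $\Leq$ is a partial order. For every term $\Tt$, both $[\Tt]$ and
    $\Poset(\Tt)$ are finite lattices under this order.
\end{Theorem}
\begin{proof}
    We show by induction on the degree of $\Tt$ that $([\Tt], \Leq)$ is a finite lattice,
    antisymmetry included. This suffices, because comparable terms lie in the same class,
    and $\Poset(\Tt)$ is the interval of $[\Tt]$ between $\Tt$ and the greatest element.

    If $\Tt$ is trivial, then $[\Tt] = \{\Tt\}$. Otherwise, write $\Tt = \Co{\Ta, \Tb, j}$.
    By induction, $A := [\Ta]$ and $B := [\Tb]$ are finite lattices, and therefore so is
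    $L := A \times B \times \{0, 1\}$. Consider its subposet
    \begin{equation} \label{equ:class}
        S := \{(\Tr, \Ts, i) \in L : i = 1 \text{ or } \Tr = \Ts\}.
    \end{equation}
    Being classes, $A$ and $B$ are either disjoint or equal. If they are disjoint, then $S
    = A \times B \times \{1\}$ is a finite lattice. If they are equal, then $S$ contains
    the least element $(\hat{0}_A, \hat{0}_A, 0)$ of $L$. It is also closed under the join
    of $L$: a join of two elements of $S$ either has last coordinate $1$, or is of the form
    \[
        (\Tr, \Tr, 0) \vee (\Tr', \Tr', 0) = (\Tr \vee \Tr', \Tr \vee \Tr', 0).
    \]
    So $S$ is a finite lattice in this case too.

    Since $\Ta \ne \M$, we have $\M \notin A$. Each triple of $S$ is thus the triple of
    coordinates of a term, with which we identify it. By Proposition~\ref{prop:order}, the
    order of $S$ is then $\Leq$. The set $S$ contains $\Tt$, and all its elements can be
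    reached from its least element, so $S \subseteq [\Tt]$. The arcs~\eqref{equ:arcs}
    preserve the classes of the first two coordinates, so no arc enters or leaves $S$.
    Hence $S = [\Tt]$.
\end{proof}

This proves {\bf (a)} and {\bf (b)}. To obtain {\bf (c)}, it remains to identify the
covering relations.

\begin{Theorem} \label{thm:hasse}
    A term $\Tt'$ covers a term $\Tt$ if and only if $\Tt \Step \Tt'$ and $\Tt \ne \Tt'$.
    Thus each connected component of the rewrite graph, without its loops, is the Hasse
    diagram of a finite lattice.
\end{Theorem}
\begin{proof}
    If $\Tt'$ covers $\Tt$, then a shortest directed path from $\Tt$ to $\Tt'$ has no
    intermediate vertex, so it is an arc. For the converse, we show by induction on the
    degree of $\Tt$ that $\Tt \Step \Tt'$ and $\Tt \Leq \Tu \Leq \Tt'$ imply $\Tu \in
    \{\Tt, \Tt'\}$. This is clear if $\Tt$ is trivial. Otherwise the three terms are
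    nontrivial, and by Proposition~\ref{prop:order} each coordinate of $\Tu$ lies between
    the corresponding coordinates of $\Tt$ and $\Tt'$. It is therefore equal to one of
    them: by antisymmetry for a coordinate that the arc leaves unchanged, by induction for
    a rewritten subterm, and trivially for the bit. This settles the
    arcs~\eqref{equ:arc_left}, \eqref{equ:arc_right}, and~\eqref{equ:arc_root}, which
    change at most one coordinate. For~\eqref{equ:arc_both}, the bit of $\Tu$ is $0$, so
    its first two coordinates are equal, and again $\Tu \in \{\Tt, \Tt'\}$.
\end{proof}

For instance, the class of $\Tp := \M (\M \M)$ is the chain formed by $\Tp$ and $\Tq := \M
\M (\M \M)$. By~\eqref{equ:class}, the class of $\M \Tp$ consists of six of the eight
vertices of the cube $\{\Tp, \Tq\}^2 \times \{0, 1\}$. It is drawn in
Figure~\ref{fig:example}. It is not closed under the meet of the cube, since it contains
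$(\Tq, \Tq, 0)$ and $(\Tp, \Tq, 1)$ but not $(\Tp, \Tq, 0)$. This is why the proof works
with joins.
\begin{figure}[ht]
    \centering
    \begin{tikzpicture}[xscale=1.5,yscale=1.05,font=\small]
        \node (pp0) at (-1.5,0) {$\Co{\Tp, \Tp, 0}$};
        \node (qq0) at (-1.5,-2) {$\Co{\Tq, \Tq, 0}$};
        \node (pp1) at (1.5,-1) {$\Co{\Tp, \Tp, 1}$};
        \node (pq1) at (0.6,-2) {$\Co{\Tp, \Tq, 1}$};
        \node (qp1) at (2.4,-2) {$\Co{\Tq, \Tp, 1}$};
        \node (qq1) at (1.5,-3) {$\Co{\Tq, \Tq, 1}$};
        \draw[->] (pp0) -- (qq0);
        \draw[->] (pp0) -- (pp1);
        \draw[->] (pp1) -- (pq1);
        \draw[->] (pp1) -- (qp1);
        \draw[->] (pq1) -- (qq1);
        \draw[->] (qp1) -- (qq1);
        \draw[->] (qq0) -- (qq1);
    \end{tikzpicture}
    \caption{The class of $\M (\M (\M \M))$ in coordinates. Loops are omitted and the least
    element is at the top.}
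    \label{fig:example}
\end{figure}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Enumerative consequences} \label{sec:enumeration}
Put $\Tc_0 := \M$ and $\Tc_{d + 1} := \M \Tc_d$. Giraudo's \emph{Mockingbird lattice} of
order $d$ is $\mathrm{M}(d) := \Poset(\Tc_d)$. Let $e(d)$ be the number of edges of its
Hasse diagram and, for $k \geqslant 0$, let
\begin{equation}
    a_k(d) := \sum_{\Tt \in \mathrm{M}(d)} |\Poset(\Tt)|^k.
\end{equation}
Then $a_0(d)$ counts the elements of $\mathrm{M}(d)$ and $a_1(d)$ counts its intervals. Up
to a shift of the index, the following recurrences are those of~\cite[Section~3]{Gir22a},
where they are derived from formal power series on forests.

\begin{Proposition} \label{prop:enumeration}
    For all $k \geqslant 0$ and $d \geqslant 1$, we have $a_k(1) = 1$, $e(1) = 0$, and
    \begin{align}
        a_k(d + 1) & = a_k(d)^2 + \sum_{i = 0}^k \binom{k}{i} a_{k + i}(d),
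            \label{equ:moments} \\
        e(d + 1) & = 2 \, a_0(d) \, e(d) + e(d) + a_0(d). \label{equ:edges}
    \end{align}
\end{Proposition}
\begin{proof}
    The initial values come from $\mathrm{M}(1) = \{\M \M\}$. Let $d \geqslant 1$, so that
    $\M \notin \mathrm{M}(d)$. By Proposition~\ref{prop:order}, the elements of
    $\mathrm{M}(d + 1)$ are the terms $\Co{\Tr, \Ts, 1}$ and $\Co{\Tr, \Tr, 0}$ with $\Tr,
    \Ts \in \mathrm{M}(d)$, and
    \[
        |\Poset(\Co{\Tr, \Ts, 1})| = |\Poset(\Tr)| \, |\Poset(\Ts)|,
        \qquad
        |\Poset(\Co{\Tr, \Tr, 0})| = |\Poset(\Tr)| + |\Poset(\Tr)|^2.
    \]
    Summing the $k$-th powers and using the binomial theorem gives~\eqref{equ:moments}. By
    Theorem~\ref{thm:hasse}, the edges are the arcs that are not loops. In $\mathrm{M}(d +
    1)$, there are $a_0(d) \, e(d)$ of each of the types~\eqref{equ:arc_left}
    and~\eqref{equ:arc_right}, $e(d)$ of type~\eqref{equ:arc_both}, and $a_0(d)$ of
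    type~\eqref{equ:arc_root}. This gives~\eqref{equ:edges}.
\end{proof}

For $d = 1, 2, 3, 4$, we find $1, 2, 6, 42$ elements, $0, 1, 7, 97$ edges, and $1, 3, 17,
371$ intervals, in agreement with~\cite{Gir22a}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Open questions}
Giraudo~\cite{Gir22a} asks for a criterion deciding which systems of combinators give rise
to lattices, and the present note does not answer this. One bit is enough for the
Mockingbird because, loops aside, a directed path applies the rule at the root at most once.
This already fails for the hierarchical combinator $\mathbf{H}$ with rule $\mathbf{H} \X_1
\X_2 \to \X_2 (\X_1 \X_1)$, as the path
\[
    \mathbf{H} \X_1 (\mathbf{H} \X_2)
    \Step \mathbf{H} \X_2 (\X_1 \X_1)
    \Step \X_1 \X_1 (\X_2 \X_2)
\]
shows. For which combinators does an analogue of Proposition~\ref{prop:order} hold, with
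more subterms as coordinates and with the bit replaced by the number of steps already
performed at the root?

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
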